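# Shifted Jack functions: positivity in multirectangular coordinates

Claude

*Autonomous unpublished manuscript*

## Abstract

The shifted Schur functions take nonnegative values on Young diagrams. Alexandersson and Féray conjectured a much stronger property for two families depending on the Jack parameter $\alpha$, the shifted Jack functions $J^*_\mu$ and the shifted Kostka functions $\mathfrak K_\mu$. In multirectangular coordinates, their expansions in falling factorials should have coefficients that are polynomials in $\alpha$ with nonnegative coefficients. This was known for $\alpha=1$ and for one-row $\mu$.

We prove the conjecture for $\mathfrak K_\mu$, for all $\mu$, in an integral form. For $J^*_\mu$ we prove positivity at every real $\alpha>0$ for all $\mu$, and the full conjecture for all $\mu$ not containing $(3,2,1)$. The main tool is a formula that evaluates a shifted symmetric function at $\lambda$ by a product of Dunkl operators, one for each box of $\lambda$.

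## Contents

Introduction

1. Jack functions and shifted Jack functions
2. Positive functions of rows and columns
3. Box formula for $J^*$-functions
4. States and Dunkl operators
5. Dunkl formula
6. Positivity of the Kostka functions
7. Hooks
8. Two rows and two columns
9. Concluding remarks

References

## Introduction

### 1. Shifted Schur functions on Young diagrams

Several of the main results of Okounkov and Olshanski [OO1] concern the values $s^*_\mu(\lambda)$ of shifted Schur functions at Young diagrams. These values are the coefficients of the binomial formula for $GL(n)$ (Theorem 5.1 there), and they are sums over reverse tableaux (Theorem 11.1). They also count skew tableaux (Theorem 8.1): for $|\mu|=k$ and $|\lambda|=N$,
$$
\frac{\dim\lambda/\mu}{\dim\lambda}=\frac{s^*_\mu(\lambda)}{N(N-1)\cdots(N-k+1)}. \tag{0.1}
$$
In particular $s^*_\mu(\lambda)\ge0$. The subject of this paper is how far this positivity can be strengthened.

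### 2. The Jack deformation

Let $J_\lambda$ be the Jack function with parameter $\alpha$ in its integral normalization. Let $J^*_\mu$ be the shifted Jack function with highest term $J_\mu$ [KS1], [Ok], [OO2]. At $\alpha=1$ it is $s^*_\mu$ times the product of the hook lengths of $\mu$. Put
$$
\widehat J_\mu=\alpha^{|\mu|-\mu_1}J^*_\mu .
$$
The *shifted Kostka functions* of [AF] are
$$
\mathfrak K_\mu(\lambda)=\frac1{(N-k)!}\,\bigl(\text{coefficient of } m_{\mu\cup1^{N-k}}\text{ in }J_\lambda\bigr), \tag{0.2}
$$
with $\mathfrak K_\mu(\lambda)=0$ for $N<k$. The two families are the coefficients of one series in two bases (Proposition 1.1). At $\alpha=1$ this series is $\sum_\mu s^*_\mu(\lambda)s_\mu(y)$, the series of the binomial formula without its denominators.

### 3. The Alexandersson–Féray conjecture

For $\mathbf p,\mathbf r\in\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$, let $\mathbf r^{\mathbf p}$ be the diagram with $p_i$ rows of length $r_i+\dots+r_d$ for $i=1,\dots,d$. A function $F$ on diagrams has a unique expansion
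$$
F(\mathbf r^{\mathbf p})=\sum_{\mathbf a,\mathbf b\in\mathbb N^d}F_{\mathbf a,\mathbf b}\prod_{i=1}^d\binom{p_i}{a_i}\binom{r_i}{b_i}, \tag{0.3}
$$
which is finite when $F$ is shifted symmetric. We call the $F_{\mathbf a,\mathbf b}$, for all $d$, the *Newton coefficients* of $F$.

**Conjecture** ([AF], Conjecture 1.4). *For every $\mu$, the Newton coefficients of $\mathfrak K_\mu$ and of $\widehat J_\mu$ lie in $\mathbb Q_{\ge0}[\alpha]$.*

Alexandersson and Féray proved nonnegativity at $\alpha=1$, and proved the conjecture for $\mu=(k)$. They left open even the case $\alpha=2$. Their conjecture for $\mathfrak K_\mu$ contains the Knop–Sahi positivity theorem [KS2], which concerns only the values (0.2).

### 4. Main results

**I. The conjecture for the Kostka functions** (Theorem 6.1). *For every $\mu$, the Newton coefficients of $\mathfrak K_\mu$ lie in $\mathbb N[\alpha]$.*

**II. Shifted Jack functions at every $\alpha>0$** (Theorem 3.1, Corollaries 3.2 and 5.3). *For every $\mu$, the Newton coefficients of $\widehat J_\mu$ lie in $\mathbb Z[\alpha]$. Each of them is either zero or strictly positive for all $\alpha>0$.* This follows from an explicit subtraction-free formula, which also shows that $J^*_\mu$ is completely monotone on Young's lattice (Corollary 3.3).

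**III. The conjecture for shapes not containing $(3,2,1)$** (Theorem 8.3). *If $\mu$ is a hook, or has at most two rows, or has at most two columns, then the Newton coefficients of $\widehat J_\mu$ lie in $\mathbb N[\alpha]$.*

**IV. Dunkl formula** (Theorem 5.1). Up to a power of $\alpha$, the value $J^*_\mu(\lambda)$ is obtained by applying to $J_\mu$ one operator for each box of $\lambda$.

One part of the conjecture is not proved here: coefficientwise positivity in $\alpha$ for $\widehat J_\mu$ when $\mu\supset(3,2,1)$. For those $\mu$ we have only II.

### 5. Notes

The Knop–Sahi formula does not give I directly. It couples adjacent columns of $\lambda$, so deleting an unused column changes the weights. Our recursion (section 6) allows a label to pass to any other box of its row, which removes this coupling.

The Cherednik operators and the cyclic step in Lemma 4.3 are adapted from [KS2]. The kernel $K_z$ of section 4 is a specialization of Sahi's nonsymmetric Cauchy kernel [S]. Building Jack functions one column or one row at a time goes back to Lapointe and Vinet [LV]. Ben Dali and Dołęga [BD] used row operators to prove Lassalle's conjecture, a positivity statement in other variables and another basis.

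The formula behind II is an elementary consequence of Okounkov's tableau formula [Ok]. Chen and Sahi [CS] used that formula term by term to prove that $J^*_\mu(\lambda)$ increases with $\lambda$, and Morales and Zhu [MZ] studied its nonzero terms at $\alpha=1$. Chen and Sahi also conjecture integrality and positivity of the values $J^*_\mu(\lambda)$, suitably normalized, and prove it when $|\lambda|=|\mu|+1$. Result III gives this for all $\lambda$ when $\mu\not\supset(3,2,1)$. The positivity theorem of Naqvi, Sahi and Sergel [NSS] concerns a different expansion of $J^*_\mu$.

## 1. Jack functions and shifted Jack functions

We use the notation of [M], Chapter VI, section 10. We write $[n]=\{1,\dots,n\}$, and $\mathbf 1(\cdot)$ for an indicator. For a box $s$ with arm $a(s)$ and leg $l(s)$, put
$$
c_\mu=\prod_{s\in\mu}(\alpha a(s)+l(s)+1),\qquad c'_\mu=\prod_{s\in\mu}(\alpha a(s)+l(s)+\alpha),
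$$
so that $J_\mu=c_\mu P_\mu=c'_\mu Q_\mu$. Let $f\mapsto f^*$ be the linear map with $J_\mu\mapsto J^*_\mu$. We need four known facts about these functions.

**The Cauchy identity** [M]:
$$
\prod_{i,b}(1-x_iy_b)^{-1/\alpha}=\sum_\mu P_\mu(x)Q_\mu(y)=\sum_\mu g_\mu(x)m_\mu(y). \tag{1.1}
$$
The bases $g_\mu$ and $m_\mu$ are dual for the Jack scalar product, $g_\mu=\prod g_{\mu_i}$, and $g_1=p_1/\alpha$.

**The Knop–Sahi formula** [KS2]. A filling $T$ of $\lambda$ by positive integers is *admissible* if $T(i,j)\ne T(i',j)$ for $i'\ne i$, and $T(i,j)\neq T(i',j-1)$ for $i'<i$. A box is *critical* if $T(i,j)=T(i,j-1)$. Then
$$
J_\lambda(x)=\sum_{T\ \text{admissible}}x^T\prod_{s\ \text{critical}}\bigl(\alpha(a(s)+1)+l(s)+1\bigr). \tag{1.2}
$$

**Okounkov's formula** ([Ok]; [OO2], (2.4)):
$$
J^*_\mu(x)=c_\mu\sum_T\psi_T\prod_{(i,j)\in\mu}\Bigl(x_{T(i,j)}-j+1+\frac{i-1}\alpha\Bigr). \tag{1.3}
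$$
Here $T$ runs over reverse tableaux of shape $\mu$: entries decrease weakly along rows and strictly down columns.

The weight $\psi_T$ is the one in the tableau formula for $P_\mu$ [M]. It depends only on the relative order of the entries. It is a product of ratios $b(a,l)/b(\tilde a,l)$ with equal legs, where $b(a,l)=(\alpha a+l+1)/(\alpha a+l+\alpha)$. Hence $\psi_T$ is positive for $\alpha>0$ and has no pole at $\alpha=0$.

**The Jack version of (0.1)** ([OO2], (5.2), together with $\langle p_1^N,J_\lambda\rangle=\alpha^NN!$). For $f$ homogeneous of degree $k\le N=|\lambda|$,
$$
\langle p_1^{N-k}f,J_\lambda\rangle=\alpha^N(N-k)!\,f^*(\lambda). \tag{1.4}
$$
For $k>N$ one has $f^*(\lambda)=0$.

**Proposition 1.1.** *We have*
$$
\Psi_\lambda(y):=\sum_\mu\mathfrak K_\mu(\lambda)m_\mu(y)=\sum_\mu\alpha^{|\mu|}J^*_\mu(\lambda)\frac{P_\mu(y)}{c'_\mu}, \tag{1.5}
$$
$$
J^*_{\mu'}(\lambda';\alpha)=J^*_\mu(\lambda;1/\alpha). \tag{1.6}
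$$

*Proof.* By (0.2) and (1.4), $\mathfrak K_\mu(\lambda)=\langle g_\mu g_1^{N-k},J_\lambda\rangle/(N-k)!=\alpha^kg_\mu^*(\lambda)$. Applying $f\mapsto\alpha^{\deg f}f^*(\lambda)$ to (1.1) in the variables $x$ gives (1.5).

Write $J_\lambda=\sum_\rho\theta^\lambda_\rho(\alpha)p_\rho$. By [M], $\theta^{\lambda'}_\rho(\alpha)=(-\alpha)^{|\rho|-\ell(\rho)}\theta^\lambda_\rho(1/\alpha)$ and $\langle p_\rho,p_\rho\rangle=z_\rho\alpha^{\ell(\rho)}$. So $\langle p_1^{N-k}J_{\mu'},J_{\lambda'}\rangle$ at $\alpha$ equals $\alpha^{2N}$ times $\langle p_1^{N-k}J_\mu,J_\lambda\rangle$ at $1/\alpha$. Now (1.6) follows from (1.4). $\square$

## 2. Positive functions of rows and columns

A *frame* is a diagram $\lambda$ placed in a rectangle with rows $[n]$ and columns $[m]$. Empty rows and columns are allowed. The column heights are denoted $h_1\ge\dots\ge h_m$, and we put $h_{m+1}=0$. For $R\subset[n]$ and $C\subset[m]$, let $\lambda[R,C]$ be the frame obtained by keeping only the rows in $R$ and the columns in $C$.

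**Definition 2.1.** Let $\mathcal S$ be a semiring such as $\mathbb N[\alpha]$. A function of $(R,C)$ is *$\mathcal S$-positive* if it is a polynomial in the indicators $\mathbf 1(i\in R)$ and $\mathbf 1(c\in C)$ with coefficients in $\mathcal S$.

Sums and products of $\mathcal S$-positive functions are $\mathcal S$-positive.

**Lemma 2.2.** *Let $\lambda=\mathbf b^{\mathbf a}$, in the frame with $|\mathbf a|$ rows and $|\mathbf b|$ columns. Then $F_{\mathbf a,\mathbf b}$ is the coefficient of the product of all indicators in the multilinear expansion of $F(\lambda[R,C])$. In particular, if $F(\lambda[R,C])$ is $\mathcal S$-positive for every frame, then all Newton coefficients of $F$ lie in $\mathcal S$.*

*Proof.* The rows and columns are divided into blocks of sizes $a_i$ and $b_i$. If $R$ and $C$ meet these blocks in $p_i$ and $r_i$ elements, then $\lambda[R,C]=\mathbf r^{\mathbf p}$. The coefficient in question is
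$$
\sum_{R,C}(-1)^{|\mathbf a|-|R|+|\mathbf b|-|C|}F(\lambda[R,C]).
$$
This is the iterated difference of $F(\mathbf r^{\mathbf p})$ at the origin that extracts $F_{\mathbf a,\mathbf b}$ from (0.3). Finally, indicators are idempotent, so passing to the multilinear form keeps the coefficients in $\mathcal S$. $\square$

## 3. Box formula for $J^*$-functions

A *marked tableau* of shape $\mu$ is a pair $(T,\gamma)$. Here $T$ is a reverse tableau, and $\gamma:\mu\to\{1,2,\dots\}\cup\{*\}$ satisfies two conditions:

1. the marks $\gamma(1,j)$ of the first row are pairwise distinct numbers;
2. $\gamma(i,j)\notin\{\gamma(1,1),\dots,\gamma(1,j)\}$ for $i\ge2$.

Its *support* is the set of boxes $(T(s),\gamma(s))$ with $\gamma(s)\neq*$. Its *weight* is
$$
w(T,\gamma)=c_\mu\psi_T\prod_{\gamma(i,j)=*}\Bigl(1+\frac{i-1}\alpha\Bigr).
$$

**Theorem 3.1.** *$J^*_\mu(\lambda)$ is the sum of the weights of the marked tableaux of shape $\mu$ whose support lies in $\lambda$.*

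*Proof.* Fix $T$ and put $u_{ij}=\lambda_{T(i,j)}$. Then $u_{11}\le u_{12}\le\cdots$ and $u_{1j}\le u_{ij}$. The support lies in $\lambda$ exactly when each numerical mark satisfies $\gamma(i,j)\le u_{ij}$.

The marks of the first row can be chosen, from left to right, in $\prod_j(u_{1j}-j+1)$ ways. This holds also when no choice exists: the first factor is nonnegative and each factor is at least the previous one minus $1$, so some factor then vanishes.

Fix these marks and let $i\ge2$. The $j$ numbers excluded by condition 2 are all at most $u_{ij}$. So $\gamma(i,j)$ has $u_{ij}-j$ numerical values available. Together with the star, the box contributes $u_{ij}-j+1+(i-1)/\alpha$. Summing over $T$ gives (1.3). $\square$

**Corollary 3.2.** *The Newton coefficient $(J^*_\mu)_{\mathbf a,\mathbf b}$ is the sum of the weights of the marked tableaux supported in $\mathbf b^{\mathbf a}$ for which the set of entries of $T$ is $[\,|\mathbf a|\,]$ and the set of numerical marks is $[\,|\mathbf b|\,]$. It is either zero or positive for all $\alpha>0$.*

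*Proof.* The conditions and the weight are unchanged by increasing relabellings of the entries and of the marks. So $J^*_\mu(\lambda[R,C])$ is the sum over the marked tableaux supported in $\lambda$ with entries in $R$ and numerical marks in $C$. Apply Lemma 2.2. $\square$

**Corollary 3.3.** *Let $\alpha>0$ and let $X$ be any set of removable boxes of $\lambda$. Then*
$$
\sum_{Y\subset X}(-1)^{|Y|}J^*_\mu(\lambda\setminus Y)\ge0 .
$$

*Proof.* This is the total weight of the marked tableaux whose support contains $X$ and lies in $\lambda$. $\square$

The case $|X|=1$ is the monotonicity theorem of [CS] for shifted Jack functions.

**Example 3.4.** Let $\mu=\lambda=(2,1)$. There are two marked tableaux. In both, $T$ has rows $(2,1)$ and $(1)$, and the first row of $\gamma$ is $(1,2)$. The remaining mark is $2$ or $*$. Hence $J^*_\mu(\mu)=(\alpha+2)(2+1/\alpha)$.

## 4. States and Dunkl operators

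Let $s_{ij}$ exchange $x_i$ and $x_j$. On polynomials in $x_1,\dots,x_h$ define
$$
\omega_i=\omega_i^{(h)}=1+\alpha\frac{\partial}{\partial x_i}+\sum_{j\in[h]\setminus i}\frac{1-s_{ij}}{x_i-x_j},\qquad \omega_A=\prod_{i\in A}\omega_i .
$$
The operators $\omega_i-1$ are the Dunkl operators. They commute for fixed $h$ [D], and $w\omega_iw^{-1}=\omega_{w(i)}$ for permutations $w$ of $[h]$. Direct computation gives
$$
[\omega_i,x_j]=-s_{ij}\quad(j\neq i),\qquad [\omega_i,x_i]=\alpha+\sum_{j\ne i}s_{ij}. \tag{4.1}
$$

**Lemma 4.1.** *For $i\in A\subset[h]$,*
$$
\omega_Ax_i=x_i\omega_A+\omega_{A\setminus i}\Bigl(\alpha+\sum_{j\in[h]\setminus A}s_{ij}\Bigr).
$$

*Proof.* Put $A'=A\setminus i$. By (4.1), $\omega_{A'}x_i=x_i\omega_{A'}-\sum_{j\in A'}\omega_{A'\setminus j}s_{ij}$. Multiplying on the left by $\omega_i$ gives
$$
\omega_Ax_i=x_i\omega_A+\Bigl(\alpha+\sum_{j\neq i}s_{ij}\Bigr)\omega_{A'}-\sum_{j\in A'}\omega_{A\setminus j}s_{ij}.
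$$
For $j\in A'$ we have $s_{ij}\omega_{A'}=\omega_{A\setminus j}s_{ij}$, so these terms cancel. For $j\notin A$, $s_{ij}$ commutes with $\omega_{A'}$. $\square$

Fix a frame. A *state* is a set $\sigma$ of boxes of $\lambda$. We record it by the sets of rows $A_c\subset[h_c]$ that it occupies in the columns $c$. A column is *partial* if $\varnothing\ne A_c\ne[h_c]$.

Let $\rho_h$ set $x_i=0$ for all $i>h$. To a state we attach the linear functional
$$
L_\sigma=\rho_0\;\omega^{(h_m)}_{A_m}\rho_{h_m}\cdots\omega^{(h_2)}_{A_2}\rho_{h_2}\;\omega^{(h_1)}_{A_1}\rho_{h_1} \tag{4.2}
$$
on polynomials in $x_1,\dots,x_n$. For the state consisting of all boxes we write $L_\lambda$.

Take finitely many variables $y_b$. A *labelling* is an injective map $z$ from a set of rows $M\subset[n]$ to the set of indices $b$. Put $t_{ib}=(1-x_iy_b)^{-1}$ and
$$
K_z=\prod_{i\le n}\prod_bt_{ib}^{1/\alpha}\cdot\prod_{i\in M}t_{i,z(i)},\qquad \Psi(\sigma,z)=L_\sigma K_z .
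$$
Since $L_\sigma$ kills monomials of degree greater than $|\sigma|$, $\Psi(\sigma,z)$ is a polynomial in $y$.

For $j\notin M$ we have
$$
\omega_j^{(n)}K_z=K_z+\sum_{b\notin z(M)}y_bK_{z\cup(j\mapsto b)}. \tag{4.3}
$$
Indeed, the derivative contributes $\sum_by_bt_{jb}K_z$. The divided difference with a row $i\in M$ contributes $-y_{z(i)}t_{j,z(i)}K_z$. The other divided differences vanish.

**Lemma 4.2 (erasing unlabelled boxes).** *Suppose that no column to the left of $d$ is partial, that $M\subset[h_d]$, and that $B\subset A_d\setminus M$. Let $\sigma'$ be obtained from $\sigma$ by removing $B$ from $A_d$. Then*
$$
\Psi(\sigma,z)=\sum_uy^u\,\Psi(\sigma',z\cup u).
$$
*Here $u$ runs over the injective maps from subsets of $B$ to the indices outside $z(M)$, and $y^u=\prod_jy_{u(j)}$.*

*Proof.* By iteration we may assume $B=\{j\}$. Call a polynomial in $x_1,\dots,x_h$ *good* if it is fixed by $s_{ji}$ for all $h_d<i\le h$. The kernel $K_z$ is good.

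If $f$ is good in $h'$ variables and $h_d\le h\le h'$, then $\rho_hf$ is good and $\omega_j^{(h)}\rho_hf=\rho_h\omega_j^{(h')}f$, because the extra divided differences vanish. The operator of a non-partial column commutes with $\omega_j$ and with permutations, so it also preserves goodness.

Therefore the factor $\omega_j^{(h_d)}$ in $L_\sigma K_z$ can be moved to the right until it acts on $K_z$ as $\omega^{(n)}_j$. Now use (4.3). $\square$

To treat labelled rows we need orders $\prec_{m+1},\dots,\prec_1$ on $[n]$. Let $\prec_{m+1}$ be the natural order. For $c=m,\dots,1$, require that $A_c$ be an initial segment of $\prec_{c+1}$. Then define $\prec_c$ by moving $A_c$ to the end of $[h_c]$, keeping its internal order. The state is *admissible* if all these requirements hold.

By induction, both $\prec_{c+1}$ and $\prec_c$ list $[h_c]$ first, followed by $h_c+1,\dots,n$ in the natural order. A non-partial column imposes no requirement and does not change the order. The *last* element of $A_c$ always refers to $\prec_{c+1}$. It is also the last element of $[h_c]$ for $\prec_c$.

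Write $L_\sigma^{c}$ for the part of (4.2) that starts with $\rho_0$ and ends with $\omega_{A_c}^{(h_c)}$.

**Lemma 4.3.** *Let $\sigma$ be admissible and let $i$ be the last element of $A_c$. Then*
$$
L^c_\sigma\,x_i=\eta\,L^c_{\sigma\setminus(i,c)},\qquad \eta=\alpha\,\#\{d\ge c:i\in A_d\}+h_c-i .
$$

*Proof.* For an order $\prec$ on $[h]$ put $\xi_j^\prec=x_j\omega_j+\sum_{l\succ j}s_{jl}$.

Suppose $i$ is first for $\prec$, and let $\prec'$ be obtained by moving $i$ to the end. From (4.1) and $s_{ij}\omega_j=\omega_is_{ij}$ we get
$$
\omega_ix_i=\xi_i^\prec+\alpha,\qquad \omega_i\,\xi_j^{\prec'}=(\xi_j^\prec+\alpha\delta_{ij})\,\omega_i . \tag{4.4}
$$
Next let $\prec^+$ extend $\prec$ to $[h+1]$, with $h+1$ last. Since $\rho_h\frac{x_j}{x_j-x_{h+1}}(1-s_{j,h+1})=\rho_h(1-s_{j,h+1})$, we get
$$
\rho_h\,\xi_j^{\prec^+}=(\xi_j^\prec+1)\,\rho_h\quad(j\le h),\qquad \rho_h\,\xi^{\prec^+}_{h+1}=0. \tag{4.5}
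$$

Read (4.2) from left to right, adding one variable at a time and listing each $A_d$ in the order $\prec_{d+1}$. By admissibility, each factor $\omega_j$ occurs when $j$ is first in the current order, and we then move $j$ to the end.

By (4.4) and (4.5), every initial part $L$ of the product satisfies
$$
L\,\xi_j=(\alpha n_j+h-j)\,L .
$$
Here $h$ is the current number of variables, $\xi_j$ refers to the current order, and $n_j$ counts the factors $\omega_j$ in $L$.

Take $L=L^c_{\sigma\setminus(i,c)}$, for which $i$ is first. Then $L^c_\sigma x_i=L\omega_ix_i=L(\xi_i+\alpha)=\eta L$. $\square$

**Lemma 4.4 (expanding a label).** *Let $i\in M$ and $b=z(i)$, and let $z'$ be $z$ with row $i$ unlabelled. Let $c\le m+1$, and suppose that no column to the left of $c$ is partial. Then*
$$
\Psi(\sigma,z)=\Psi(\sigma,z')+\alpha y_b\sum_{d<c,\ i\in A_d}\Psi(\sigma\setminus(i,d),z)+y_b\,\mathcal R ,
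$$
*where*

1. *$\mathcal R=0$ if $i>h_c$;*
2. *$\mathcal R=\eta\,\Psi(\sigma\setminus(i,c),z)$ if $\sigma$ is admissible and $i$ is the last element of $A_c$.*

*Proof.* We have $K_z=K_{z'}+y_bx_iK_z$. Move $x_i$ to the left in $L_\sigma x_iK_z$. It commutes with $\rho_h$ if $i\le h$, and is killed by $\rho_h$ if $i>h$.

A column $d<c$ with $i\in A_d$ has $A_d=[h_d]$. By Lemma 4.1, passing it produces the extra term $\alpha L_{\sigma\setminus(i,d)}K_z$.

In case 1, the remaining term is killed at or before $\rho_{h_c}$. In case 2, it is evaluated by Lemma 4.3. $\square$

## 5. Dunkl formula

**Theorem 5.1.** *We have $L_\lambda K_\varnothing=\Psi_\lambda$. Consequently, for every homogeneous symmetric function $f$,*
$$
L_\lambda f(x_1,\dots,x_n)=\alpha^{\deg f}f^*(\lambda). \tag{5.1}
$$

*Proof.* Remove the boxes of $\lambda$ column by column from the left, and in each column from the bottom up. When $s=(i,c)$ is next, the earlier columns are empty, $A_c=[i]$, and the later columns are complete. This state is admissible and $i$ is the last element of $A_c$. Labels of rows below $h_c$ may be dropped, since $\rho_{h_c}K_z$ does not depend on them.

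If row $i$ is unlabelled, apply Lemma 4.2 with $B=\{i\}$. If it is labelled, first apply Lemma 4.4, where the sum over $d$ is empty and $\eta=\alpha(a(s)+1)+l(s)$. Then apply Lemma 4.2 to the term $\Psi(\sigma,z')$.

The outcome is as follows. Either $s$ stays blank, with weight $1$, and row $i$ is now unlabelled. Or $s$ and row $i$ receive a label $b$ not carried by any other row. The weight is then $y_b$, multiplied by $\eta+1$ if row $i$ already carried $b$.

At this moment the other rows carry the labels of the boxes $(i',c)$ with $i'>i$ and $(i',c-1)$ with $i'<i$. So $L_\lambda K_\varnothing$ is the sum (1.2), in the variables $y$, taken over admissible *partial* fillings.

Let $|\lambda|=N$ and $|\mu|=k$. A partial filling of content $\mu$ can be completed with $N-k$ new distinct labels in $(N-k)!$ ways. This gives every admissible filling of content $(\mu,1^{N-k})$ once, with the same weight. By (0.2), the coefficient of $y^\mu$ is $\mathfrak K_\mu(\lambda)$, so $L_\lambda K_\varnothing=\Psi_\lambda$.

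To obtain (5.1), expand $K_\varnothing$ by (1.1) and compare with (1.5). $\square$

**Example 5.2.** For $\lambda=(1,1)$, formula (5.1) reads
$$
\alpha^2J^*_{(1,1)}(\lambda)=\rho_0\,\omega_1\omega_2(2x_1x_2)=2\alpha(\alpha+1),
$$
in agreement with (1.3).

**Corollary 5.3.** *For every $\mu$, the values and the Newton coefficients of $\widehat J_\mu$ lie in $\mathbb Z[\alpha]$.*

*Proof.* By (1.2), $J_\mu$ has coefficients in $\mathbb Z[\alpha]$, and the operators $\omega_i$ preserve this property. So $\alpha^{|\mu|}J^*_\mu(\lambda)\in\mathbb Z[\alpha]$.

A marked tableau has at most $|\mu|-\mu_1$ stars. By Theorem 3.1, $\widehat J_\mu(\lambda)$ therefore has no pole at $\alpha=0$. Newton coefficients are integer combinations of values. $\square$

## 6. Positivity of the Kostka functions

**Theorem 6.1.** *For every partition $\mu$, the Newton coefficients of $\mathfrak K_\mu$ lie in $\mathbb N[\alpha]$.*

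We prove a statement about all admissible states, which is suited to induction.

Fix a frame, an admissible state $\sigma$, and a labelling $z$ with domain $M$. Let $\sigma[R,C]$ be the restriction of $\sigma$ to $\lambda[R,C]$. Define
$$
F_{\sigma,z}(R,C)=\begin{cases}\Psi(\sigma[R,C],z),&\text{if $M\subset R$ and $C$ contains all partial columns of $\sigma$,}\\0,&\text{otherwise.}\end{cases}
$$

In the first case $\sigma[R,C]$ is admissible, and its orders are the restrictions of those of $\sigma$. Indeed, the deleted columns do not change the order, and in a retained column $A_c\cap R$ is an initial segment of the restricted order. Moreover, non-partial columns remain non-partial. So the lemmas of section 4 can be applied in the frame $\lambda[R,C]$.

**Proposition 6.2.** *The function $F_{\sigma,z}$ is $\mathbb N[\alpha,y]$-positive.*

*Proof.* We use induction on $(|\sigma|,|M|)$, ordered lexicographically. Let $c$ be the leftmost partial column, and put $c=m+1$ if there is none. Exactly one of the following four cases occurs.

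*Case 1: $M=\varnothing$ and $c=m+1$.* If $\sigma$ is empty, then $F_{\sigma,\varnothing}=1$. Otherwise let $d$ be its leftmost nonempty column, and let $\sigma'$ be obtained by emptying it. Then
$$
F_{\sigma,\varnothing}=F_{\sigma',\varnothing}+\mathbf 1(d\in C)\sum_{u\ne\varnothing}y^uF_{\sigma',u}, \tag{6.1}
$$
where $u$ runs over the labellings of nonempty subsets of $[h_d]$.

For $d\notin C$, the restrictions of $\sigma$ and $\sigma'$ coincide. For $d\in C$, (6.1) is Lemma 4.2, because $F_{\sigma',u}$ vanishes unless the domain of $u$ lies in $R$.

*Case 2: $c\le m$, $M\subset[h_c]$, and the last element $i$ of $A_c$ is not in $M$.* The state $\sigma'=\sigma\setminus(i,c)$ is admissible, and
$$
F_{\sigma,z}=\mathbf 1(c\in C)\Bigl(F_{\sigma',z}+\sum_{b\notin z(M)}y_bF_{\sigma',z\cup(i\mapsto b)}\Bigr). \tag{6.2}
$$
Both sides vanish unless $M\subset R$ and $C$ contains the partial columns of $\sigma$. Assume these conditions. If $i\in R$, (6.2) is Lemma 4.2. If $i\notin R$, the restrictions of $\sigma$ and $\sigma'$ coincide and the sum over $b$ vanishes.

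*Case 3: $c\le m$, $M\subset[h_c]$, and the last element $i$ of $A_c$ is in $M$.*

*Case 4: $M\not\subset[h_c]$.* Here we put $i=\max M$.

We treat Cases 3 and 4 together. In both, $i$ is the last element of $M$ for $\prec_c$. Put $b=z(i)$, and let $z'$ be $z$ with row $i$ unlabelled.

Let $d<c$ be a column with $i\in A_d$. Then $A_d=[h_d]$, and this is an initial segment of $\prec_{d+1}$, which equals $\prec_c$. Hence $M\subset[h_d]$, and the set
$$
B_d=\{j\in[h_d]:j\succ_ci\}
$$
is disjoint from $M$.

Let $\sigma_d$ be obtained from $\sigma$ by removing $B_d\cup\{i\}$ from $A_d$. What remains of $A_d$ is the initial segment $\{j:j\prec_ci\}$. No column to the left of $d$ is partial, so $\sigma_d$ is admissible.

We claim that
$$
\begin{aligned}
F_{\sigma,z}={}&\mathbf 1(i\in R)\,F_{\sigma,z'}+\alpha y_b\sum_{d<c,\ i\in A_d}\mathbf 1(d\in C)\sum_uy^uF_{\sigma_d,\,z\cup u}\\
&+y_b\,\mathbf 1(c\in C)\,\eta(R,C)\,F_{\sigma\setminus(i,c),\,z}.
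\end{aligned} \tag{6.3}
$$
Here $u$ runs over the injective maps from subsets of $B_d$ to the indices outside $z(M)$. The last term is present only in Case 3, with
$$
\eta(R,C)=\alpha\sum_{d\ge c,\ i\in A_d}\mathbf 1(d\in C)+\sum_{i<j\le h_c}\mathbf 1(j\in R).
$$

If $M\not\subset R$, or if $C$ misses a partial column of $\sigma$, then all terms of (6.3) vanish. Otherwise apply Lemma 4.4 in the frame $\lambda[R,C]$, using its case 2 in Case 3 and its case 1 in Case 4. The number $\eta$ for this frame is $\eta(R,C)$. Then, in each term where the box $(i,d)$ has been removed with $d<c$, erase the rows $B_d\cap R$ of column $d$ by Lemma 4.2. This proves (6.3).

All coefficients in (6.1), (6.2) and (6.3) are $\mathbb N[\alpha,y]$-positive functions. Every function $F$ on the right belongs to an admissible state, and has either fewer boxes, or the same boxes and fewer labelled rows. This completes the induction. $\square$

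*Proof of Theorem 6.1.* Take $\sigma=\lambda$ and $z=\varnothing$. By Theorem 5.1, $F_{\sigma,z}(R,C)=\Psi_{\lambda[R,C]}$. Extract the coefficient of $y^\mu$ and apply Lemma 2.2. $\square$

## 7. Hooks

**Proposition 7.1.** *If $\mu$ is a hook, then $\alpha^{|\mu|}J^*_\mu(\lambda[R,C])$ is $\mathbb N[\alpha]$-positive for every frame.*

*Proof.* We use a single variable $y$. Write $K_0=K_\varnothing$ and $K_i=(1-x_iy)^{-1}K_0$. Let $K_{i,a}$ be the coefficient of $y^a$ in $K_i$, and let $x_I=\prod_{i\in I}x_i$.

Let $\mu=(a+1,1^{k-1})$. In (1.2), let $f_a(i)$ be the total weight of the last $a$ boxes of the first row, given that the preceding box has entry $i$. Then $f_0(i)=1$ and
$$
f_a(i)=\alpha a\,x_if_{a-1}(i)+\sum_jx_jf_{a-1}(j).
$$
The identities $K_i=K_0+yx_iK_i$ and $\alpha\partial_yK_0=\sum_jx_jK_j$ show that $a!\,\alpha^aK_{i,a}$ satisfies the same recurrence. Hence
$$
J_\mu=(k-1)!\,a!\,\alpha^a\sum_{|I|=k}\ \sum_{i\in I}x_IK_{i,a}. \tag{7.1}
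$$

For any $I\subset[n]$, $0\le i\le n$ and $a\geq0$, define
$$
G_{I,i,a}(R,C)=L_{\lambda[R,C]}(x_IK_{i,a})
$$
if $I\cup\{i\}\subset R\cup\{0\}$, the variables being indexed by $R$. Otherwise put $G_{I,i,a}(R,C)=0$. By (5.1) and (7.1), it suffices to prove that all these functions are $\mathbb N[\alpha]$-positive.

We use induction on the number of columns. With no columns, $G_{I,i,a}$ is $0$, $1$ or $\mathbf 1(i\in R)$.

Otherwise put $h=h_1$. If $I\not\subset[h]$, then $G_{I,i,a}=0$. If $i>h$, then $G_{I,i,a}=\mathbf 1(i\in R)G_{I,0,a}$. So assume $I\subset[h]$ and $i\le h$.

If $1\in C$, the first column acts by $\omega_H$ in the variables indexed by $H=R\cap[h]$. Repeated use of Lemma 4.1 gives
$$
\omega_H\,x_I=\sum_{J\subset I}x_{I\setminus J}\;\omega_{H\setminus J}\;S_J . \tag{7.2}
$$
Here $S_\varnothing=1$, and $S_J$ is an $\mathbb N[\alpha]$-combination of permutations of $J$ that does not depend on $H$. A permutation takes $K_i$ to some $K_j$, and
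$$
\omega_{H\setminus J}K_j=\begin{cases}K_0+y\sum_{l\in H\setminus J}K_l,&j=0,\\ K_j,&j\in J,\\ K_j+y\,(\alpha y\partial_y+\alpha+|H|)K_j,&j\in H\setminus J.\end{cases} \tag{7.3}
$$

The first two lines follow from (4.3), which gives in particular $\omega_lK_j=K_j$ for $l\ne j$ and $j\neq0$. For the third line, note that the divided differences cancel in $\sum_l(\omega_l-1)$. Therefore
$$
(\omega_j-1)K_j=\sum_{l\in H}(\omega_l-1)K_j=\alpha\sum_{l\in H}\frac{\partial K_j}{\partial x_l}=y(\alpha y\partial_y+\alpha+|H|)K_j .
$$

Let $G^-$ denote the corresponding functions for the frame without its first column. The term $J=\varnothing$ of (7.2) contains $x_IK_i$ itself, and $|H|=\sum_{l\le h}\mathbf 1(l\in R)$. Thus $G_{I,i,a}-G^-_{I,i,a}$ is $\mathbf 1(1\in C)$ times a combination of functions $G^-$ with $\mathbb N[\alpha]$-positive coefficients. The induction is complete. $\square$

## 8. Two rows and two columns

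We now use two variables $y_1,y_2$. Put $e_1=y_1+y_2$, $e_2=y_1y_2$ and $\partial_b=\partial/\partial y_b$. On symmetric polynomials consider the operators
$$
\partial=\partial_1+\partial_2,\qquad D=y_1\partial_1+y_2\partial_2,\qquad \delta=\frac{\partial_1-\partial_2}{y_1-y_2},
$$
$$
E=y_1^2\partial_1+y_2^2\partial_2,\qquad U=e_1+\alpha E,\qquad \Delta=\alpha\partial_1\partial_2-\delta .
$$
We shall use the identity
$$
\frac{y_1^2\partial_1-y_2^2\partial_2}{y_1-y_2}=D+e_2\delta. \tag{8.1}
$$

One checks $[\partial_1\partial_2,E]=2e_1\partial_1\partial_2$ directly. One checks $[\delta,E]=\partial+2e_1\delta$ by applying both derivations to $e_1$ and $e_2$. This gives
$$
\begin{aligned}
&[\partial,e_1]=2,&&[\partial,e_2]=e_1,&&[\partial,U]=2+2\alpha D,\\
&[\Delta,e_1]=\alpha\partial,&&[\Delta,e_2]=\alpha D+\alpha+1,&&[\Delta,U]=2\alpha e_1\Delta .
\end{aligned} \tag{8.2}
$$
The proof below rests on the absence of minus signs in (8.2).

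**Lemma 8.1.** *Let $\lambda^-$ be $\lambda$ without its first column, whose height is $h$. Then $\Psi_\lambda=(1+Z_h)\Psi_{\lambda^-}$, where*
$$
Z_h=U+(h-1)e_1+(h-1)e_2(h+\alpha D)+\alpha e_2^2\Delta .
$$
*Moreover, for $\mu=(\mu_1,\mu_2)$ and $q=\mu_1-\mu_2$, the value $\alpha^{|\mu|}J^*_\mu(\lambda)$ is $q!\,\alpha^q$ times the coefficient of $y_1^qy_2^0$ in $(\alpha\Delta)^{\mu_2}\Psi_\lambda$.*

*Proof.* In $h$ variables $x$, formula (4.3) gives
$$
\omega_{[h]}K_\varnothing=\Bigl(1+\sum_{i,b}y_bt_{ib}+e_2\sum_{i\ne j}t_{i1}t_{j2}\Bigr)K_\varnothing .
$$
Put $\Theta_b=h+\alpha y_b\partial_b$, so that $\sum_it_{ib}K_\varnothing=\Theta_bK_\varnothing$. Since $t_{i1}t_{i2}=(y_1t_{i1}-y_2t_{i2})/(y_1-y_2)$, the right-hand side equals
$$
\Bigl(1+y_1\Theta_1+y_2\Theta_2+e_2\Bigl(\Theta_1\Theta_2-\frac{y_1\Theta_1-y_2\Theta_2}{y_1-y_2}\Bigr)\Bigr)K_\varnothing .
$$
By (8.1) this is $(1+Z_h)K_\varnothing$. Applying $L_{\lambda^-}$ and Theorem 5.1 proves the first claim.

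The polynomial $P_\nu(y_1,y_2)$ is an eigenfunction of the Laplace–Beltrami operator
$$
\square=\frac\alpha2\sum_by_b^2\partial_b^2+D+e_2\delta ,
$$
with eigenvalue $\frac\alpha2\sum\nu_i(\nu_i-1)+\nu_1$ [M], [St]. Since $e_2\Delta=\frac\alpha2D(D-1)+D-\square$, we obtain
$$
e_2\Delta P_\nu=\nu_2(\alpha\nu_1+1)P_\nu .
$$
For $\nu_2>0$ put $\bar\nu=(\nu_1-1,\nu_2-1)$. Then $P_\nu=e_2P_{\bar\nu}$ and $c'_\nu=\alpha\nu_2(\alpha\nu_1+1)c'_{\bar\nu}$.

So $\alpha\Delta$ takes $P_\nu/c'_\nu$ to $P_{\bar\nu}/c'_{\bar\nu}$, and takes it to $0$ if $\nu_2=0$. The second claim now follows from (1.5) and $c'_{(q)}=q!\,\alpha^q$. $\square$

**Proposition 8.2.** *If $\mu$ has at most two rows, then $\alpha^{|\mu|}J^*_\mu(\lambda[R,C])$ is $\mathbb N[\alpha]$-positive for every frame.*

*Proof.* Put $v_c=|R\cap[h_c]|-1$. By Lemma 8.1,
$$
\Psi_{\lambda[R,C]}=1+\sum_{l\geq1}\ \sum_{c_1<\dots<c_l}\ \prod_j\mathbf 1(c_j\in C)\cdot Z_{v_{c_1}+1}\cdots Z_{v_{c_l}+1}\,1 . \tag{8.3}
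$$

Treat the $v_c$ as indeterminates for the moment. Let $\mathcal W$ be the set of $\mathbb N[\alpha,v]$-combinations of words in $U,e_1,e_2$ applied to $1$.

Each word gives a homogeneous polynomial in $y_1,y_2$ with coefficients in $\mathbb N[\alpha]$, so $D$ preserves $\mathcal W$. By (8.2) and induction on the length of a word, $\partial$ preserves $\mathcal W$, and then so does $\Delta$. Hence every $Z_{v_c+1}$ preserves $\mathcal W$. In addition,
$$
Z_{v+1}1=(v+1)(e_1+ve_2).
$$

By the second claim of Lemma 8.1, the term of (8.3) indexed by $c_1<\dots<c_l$ therefore contributes
$$
\prod_j\mathbf 1(c_j\in C)\cdot(v_{c_l}+1)\,\phi(v_{c_1},\dots,v_{c_l})
$$
to $\alpha^{|\mu|}J^*_\mu(\lambda[R,C])$, where $\phi$ is a polynomial with coefficients in $\mathbb N[\alpha]$.

Now $v_{c_l}+1=\sum_{i\le h_{c_l}}\mathbf 1(i\in R)$. Such a row $i$ meets all the columns $c_j$. So in the summand indexed by $i$ we may replace each $v_{c_j}$ by
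$$
\sum_{i'\le h_{c_j},\ i'\ne i}\mathbf 1(i'\in R).
$$
The result is $\mathbb N[\alpha]$-positive. $\square$

**Theorem 8.3.** *If $\mu$ does not contain $(3,2,1)$, then the Newton coefficients of $\widehat J_\mu$ lie in $\mathbb N[\alpha]$.*

*Proof.* Such a $\mu$ has $\mu_2\le1$, or $\mu_3=0$, or $\mu_1\le2$. In the first two cases, $J^*_\mu(\lambda[R,C])$ is $\mathbb N[\alpha,\alpha^{-1}]$-positive for every frame, by Propositions 7.1 and 8.2. The third case follows from the second by (1.6), applied to the transposed frame.

By Lemma 2.2, the Newton coefficients of $\widehat J_\mu$ lie in $\mathbb N[\alpha,\alpha^{-1}]$. By Corollary 5.3 they are polynomials in $\alpha$. $\square$

## 9. Concluding remarks

### 1. The Schur case

At $\alpha=1$ all $\psi_T$ equal $1$. Theorem 3.1 then says that $s^*_\mu(\lambda)$ counts the marked tableaux supported in $\lambda$, where a star in row $i$ comes in $i$ colours. Corollary 3.2 gives a counting interpretation of the Newton coefficients of $s^*_\mu$, whose nonnegativity was proved in [AF] by representation theory.

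### 2. What remains open

For $\mu\supset(3,2,1)$ we have shown that the Newton coefficients of $\widehat J_\mu$ are polynomials with integer coefficients, given by a subtraction-free expression. We have not shown that their coefficients are nonnegative.

The obstacle in Corollary 3.2 is that the individual weights need not be polynomials. Already for $\mu=(2,1)$, the two reverse tableaux with entries $1,2,3$ have $c_\mu\psi_T$ equal to $2(\alpha+2)/(\alpha+1)$ and $2(2\alpha+1)/(\alpha+1)$.

By (1.4), the missing statement includes the coefficientwise positivity of $\langle p_1^jJ_\mu,J_\lambda\rangle$ for all $\lambda$. This is of the same kind as Stanley's conjecture on $\langle J_\nu J_\mu,J_\lambda\rangle$ [St].
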